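# Escape laws for the Caputo fractional standard map: exact scaling and its breakdown at α = 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the survival probability of the deterministic Caputo fractional standard map of order $1<\alpha<2$ in a strip $|p|\le h$, for large nonlinearity $K$. The relevant parameter is $u=\Gamma(\alpha-1)h/K$. For $u<1/2$ and every sufficiently large $K$, we prove exponential decay at all times, with a rate that converges to a function of $\alpha$ and $u$. When $u$ grows with $K$ and the escape time stays below $\sqrt K/\log K$, there are three regimes. For $\alpha>3/2$ the survival probability is scaling invariant with exponent $2/(2\alpha-3)$. At $\alpha=3/2$ the escape time has order $u^{3/4}e^u$. For $\alpha<3/2$ the decay is purely exponential, and its rate is exponentially small in $u^{1/(\alpha-1)}$. We obtain this rate with its exact prefactor.

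## 1 Introduction

A fractional derivative in an equation of motion makes the evolution depend on the whole history of the system. Under periodic kicks such an equation reduces to a map with power-law memory [1]. The kicked rotor with a Caputo derivative gives the Caputo fractional standard map (CFSM), whose attractors were explored in [2].

Transport in these maps can be probed by removing each orbit when its momentum leaves a strip $|p|\le h$. The fraction of orbits left at time $n$ is the survival probability $P_S(n)$. For the Riemann–Liouville version of the map, simulations give an escape time proportional to $(h/K)^2$ at every order [3].

For the CFSM, Borin [4] found numerically a plateau followed by a decay $e^{-\xi n}$. He proposed the power laws $\xi\propto h^{\beta_1}$, $\xi\propto\alpha^{\beta_2}$ and $\xi\propto K^{\beta_3}$, with fitted exponents $\beta_1=-3.42(8)$ and $\beta_3=3.27(9)$ at $\alpha=1.7$, and $\beta_2=15.1(9)$. Subdiffusion of the momentum was later observed and described phenomenologically in [5]. On the rigorous side, finite-time limit theorems are known for the memoryless standard map at large $K$ [6].

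Our aim is to derive the escape laws of the CFSM from the map itself, without assuming random phases. We prove exponential decay for narrow strips. For wide strips we find the exact exponents $\beta_1$ and $\beta_3$, and show that power-law scaling holds only for $\alpha>3/2$. We also find the laws that replace it for $\alpha\le3/2$, and show that the curves for different orders above $3/2$ do not collapse.

Section 2 presents the mapping and the estimates that control its memory. Section 3 states and proves the escape laws. Section 4 compares them with [4].

## 2 The Mapping

Put
$$\nu=\alpha-1,\qquad \gamma=2-\alpha,\qquad a_k=k^{-\gamma},\qquad \kappa=K/\Gamma(\alpha).$$
We use the ensemble of [4]: $x_0=0$, and $p_0$ is uniform on $\mathcal I=(0,2\pi/100)$. With unit kicking period and $x_n$ lifted to the real line, the CFSM is
$$x_{n+1}=(n+1)p_0-\kappa\sum_{j=1}^n(n+1-j)^\nu\sin x_j,\tag{1}$$
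$$p_{n+1}=p_0-\frac{K}{\Gamma(\nu)}\,y_n,\qquad y_n=\sum_{j=1}^n a_{n+1-j}\sin x_j.\tag{2}$$
Throughout, $\alpha$ is fixed and $K$ is large. The letters $c,C$ denote positive constants independent of $K$ and of time.

We regard $x_n$ as a function of $p_0$ and write
$$D_n=x_n',\qquad \Delta_n=D_n'/D_n^2,\qquad \delta=4\kappa^{-1/2}.$$
The first lemma shows that the latest kick dominates the accumulated memory.

**Lemma 1.** *If $|\cos x_j|\ge\delta$ for $1\le j\le n$, then*
$$|D_{n+1}|\ge\frac\kappa2|\cos x_n||D_n|\ge2|D_n|,\qquad|\Delta_{n+1}|\le\frac{16}{\kappa\cos^2x_n}\le1.$$

*Proof.* We use induction, starting from $D_1=1$ and $\Delta_1=0$. The induction hypothesis gives $\kappa|\cos x_j\,D_j|\le2|D_{j+1}|$ for $j<n$, and $|D_j|\le2^{j-n}|D_n|$ for $j\le n$. Differentiating (1),
$$|D_{n+1}+\kappa\cos x_n\,D_n|\le n+1+2|D_n|\sum_{i\ge0}(i+2)2^{-i}\le14|D_n|.$$
Since $\kappa\delta\ge28$, the first claim follows. A second differentiation gives
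$$|D_{n+1}'|\le\kappa\sum_{j\le n}(n+1-j)D_j^2(1+|\Delta_j|)\le4\kappa D_n^2.$$
Dividing by $D_{n+1}^2$ gives the second claim. ∎

Next we divide the initial conditions into *cells*, adapting the standard-pair method used in [6]. The cell of generation 1 is $\mathcal I$ or, where stated, $\mathcal I'=(-\pi/2,\pi/2)$.

Let $J$ be a cell of generation $n$. The set $J\cap\{|\cos x_n|\ge\delta\}$ consists of at most two intervals, and $x_{n+1}$ is monotone on each. Cut them at the points where $x_{n+1}\in\pi/2+2\pi\mathbb Z$. The pieces on which $x_{n+1}$ covers a full period are the *children* of $J$, and are cells of generation $n+1$. The rest of $J$ is *discarded*. We ignore the finitely many cut points.

Lemma 1 has three consequences.

**(P1)** On each piece, $x_n$ varies by at most $\pi\kappa^{-1/2}<\delta$. Hence the discarded part of $J$ lies in $\{|\cos x_n|\le2\delta\}$. The exception is $J=\mathcal I$, where it consists of two end intervals of length at most $\delta$.

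**(P2)** If $p_0$ is uniform on a cell $J$ of generation $n\ge2$, the density of $x_n$ is within a factor $\exp(2\pi\sup_J|\Delta_n|)\le e^{2\pi}$ of the uniform density. This holds because $d\log|D_n|/dx_n=\Delta_n$.

**(P3)** On a cell of generation $n$, each $y_k$ with $k<n$ varies by at most $8\pi/\kappa$. Indeed,
$$|y_k'|\le\sum_{j\le k}|\cos x_j\,D_j|\le4|D_n|/\kappa.$$

**Lemma 2.** *Let $p_0$ be uniform on a cell $J_0$ of generation $n_0$, and put $n_1=\max(n_0,2)$. On an enlarged probability space there are independent uniform phases $\theta_j$, $j\ge n_1$, such that for every $\ell\ge1$*
$$\mathbb E\min\Big(1,\sum_{n_1\le j<n_0+\ell}|\sin x_j-\sin\theta_j|\Big)\le C\ell K^{-1/2}+C\sup_{J_0}|\Delta_{n_0}|.$$
*The probability that $p_0$ lies in no cell of generation $n_0+\ell$ is at most $C\ell K^{-1/2}$.*

*Proof.* By (P1) and (P2), each generation discards a fraction $O(\delta)$. This proves the last statement.

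Suppose $p_0$ lies in a cell $J$ of generation $n\ge n_1$. Draw $t_n$ uniformly from the child, or the discarded part, that contains $p_0$. Set $\theta_n=\pi/2+2\pi F_J(t_n)$, where $F_J$ is the affine map of $J$ onto $(0,1)$ that increases with $x_n$. If $p_0$ has already been discarded, draw $\theta_n$ uniformly. All draws are conditionally independent given $p_0$.

The conditional law of the earlier phases given $p_0$ is constant on $J$. Given $J$ and these phases, $p_0$ is therefore uniform on $J$, and so is $t_n$. Thus $\theta_n$ is uniform and independent of its predecessors.

If $p_0$ lies in a child of $J$, then (P1) and (P2) give
$$|\sin x_n-\sin\theta_n|\le\delta+C\sup_J|\Delta_n|.$$
For $n>n_0$, Lemma 1 and (P1) give $\sup_J|\Delta_n|\le64/(\kappa\cos^2x_{n-1}(p_0))$. By (P2), the expectation of this bound is at most
$$\frac C\kappa\int_{|\cos x|\ge\delta}\frac{dx}{\cos^2x}\le CK^{-1/2},$$
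where the integral runs over one period. Summing over $n$ completes the proof. ∎

## 3 Scattering properties: escape laws for the survival probability

Let $P_S(n)$ be the fraction of $p_0\in\mathcal I$ for which $|p_k|\le h$ for all $k\le n$. Non-integer times are rounded down. By (2),
$$|p_{k+1}|\le h\iff|y_k-\rho|\le u,\qquad u=\frac{\Gamma(\nu)h}{K},\qquad\rho=\frac{\Gamma(\nu)p_0}{K}=O(1/K).$$

Our first result holds at fixed $K$ and for all times.

**Theorem 1 (narrow strips).** *Let $1<\alpha<2$ and $0<u<1/2$. There is a number $\xi_\alpha(u)$ satisfying*
$$\log\frac{\pi}{\arcsin 2u}\le\xi_\alpha(u)\le\log\frac{\pi}{2\arcsin u}\tag{3}$$
*with the following property. For each $\varepsilon>0$ there are $K_0$ and $C$ such that, for all $K\ge K_0$, $h=Ku/\Gamma(\nu)$ and $n\ge0$,*
$$C^{-1}e^{-(\xi_\alpha(u)+\varepsilon)n}\le P_S(n)\le Ce^{-(\xi_\alpha(u)-\varepsilon)n}.$$

For wide strips we define the time scale
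$$n_*=\begin{cases}(\sqrt2\,u)^{2/(2\alpha-3)},&\alpha>3/2,\\[1mm] u^{3/4}e^u,&\alpha=3/2,\\[1mm] \dfrac{(2\pi)^{\nu/4}\sqrt{A\nu}}{2\gamma}\;m^{\alpha/4}\,e^{A\nu m/\gamma},&\alpha<3/2.\end{cases}\tag{4}$$
In the last line,
$$A=\int_0^\infty\log I_0(t^{-\gamma})\,dt,\qquad m=\left(\frac{\gamma\,(u-\zeta(\gamma))}{A}\right)^{1/\nu},$$
where $I_0$ is the modified Bessel function and $\zeta$ is the Riemann zeta function. The integral converges because $1/2<\gamma<1$.

For $\alpha>3/2$, put $H=\alpha-3/2$. With $B$ a standard Brownian motion, define
$$R(t)=\int_0^t(t-s)^{H-1/2}\,dB(s),\qquad\Phi_H(t)=\mathbb P\Big(\sup_{[0,t]}|R|\le1\Big).$$

**Theorem 2 (wide strips).** *Let $K$ and $u$ tend to infinity in any way such that $n_*\le\sqrt K/\log K$.*

*(a) If $3/2<\alpha<2$, then*
$$\sup_n|P_S(n)-\Phi_H(n/n_*)|\to0.$$
*For a constant $\lambda_H\in(0,\infty)$, the limiting curve satisfies*
$$\log\Phi_H(t)\sim-\lambda_Ht\quad(t\to\infty),\qquad\log(1-\Phi_H(t))\sim-Ht^{-2H}\quad(t\to0).\tag{5}$$

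*(b) If $\alpha=3/2$, the escape time has exact order $n_*$. More precisely,*
$$\lim_{t\downarrow0}\liminf P_S(tn_*)=1,\qquad\limsup P_S(tn_*)\le Ce^{-ct}\quad\text{for all }t>0.$$

*(c) If $1<\alpha<3/2$, then*
$$\sup_n|P_S(n)-e^{-n/n_*}|\to0.$$

In the proofs, $s_1,s_2,\dots$ are sines of independent uniform phases. They have density $f(s)=1/(\pi\sqrt{1-s^2})$, variance $1/2$ and moment generating function $I_0$.

### 3.1 Narrow strips

**An autoregressive form.** Define $q_k$ by
$$\Big(\sum_{k\ge0}a_{k+1}w^k\Big)\Big(1-\sum_{k\ge1}q_kw^k\Big)=1.$$
Kaluza's theorem [7] states that such coefficients are nonnegative when the original sequence is positive and log-convex, as $(a_k)$ is. Letting $w\uparrow1$ gives $\sum q_k=1$. Thus (2) becomes
$$y_n=\sin x_n+\sum_{i<n}q_i\,y_{n-i}.\tag{6}$$
Put $\bar q_k=\sum_{i\ge k}q_i$, so that $\bar q_k\to0$.

**The limiting rate.** Call $\phi=(\phi_1,\dots,\phi_\ell)$ *admissible* if $|\phi_k|\le u\bar q_k$ for every $k$. Let
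$$Y_k=s_k+\sum_{i<k}q_iY_{k-i}+\phi_k.$$
The probability that $\max_{k\le\ell}|Y_k|\le v$ is
$$Q_\ell(v,\phi)=\int_{[-v,v]^\ell}\prod_{k=1}^\ell f\Big(Y_k-\sum_{i<k}q_iY_{k-i}-\phi_k\Big)\,dY.$$
For $v$ near $u<1/2$, the arguments of $f$ lie in a compact subinterval of $(-1,1)$, where $\log f$ is Lipschitz. Write $Q_\ell=Q_\ell(u,0)$. For admissible $\phi$ we obtain
$$|\log Q_\ell(u,\phi)-\log Q_\ell|\le E_\ell:=C\sum_{k\le\ell}\bar q_k=o(\ell).$$

Conditioning on a surviving past produces an admissible $\phi$. Hence
$$|\log Q_{n+\ell}-\log Q_n-\log Q_\ell|\le E_\ell.$$
Iterate this inequality and use the monotonicity of $Q_n$. The upper and lower limits of $-n^{-1}\log Q_n$ then lie within $E_\ell/\ell$ of $-\ell^{-1}\log Q_\ell$. The limit $\xi=\xi_\alpha(u)$ therefore exists, and
$$|\log Q_\ell(u,\phi)+\ell\xi|\le2E_\ell\quad\text{for every admissible }\phi.\tag{7}$$

The conditional probability of surviving one step is $\pi^{-1}[\arcsin(u-w)+\arcsin(u+w)]$ for some $|w|\le u$. This expression increases with $|w|$, which proves (3).

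**The deterministic map.** Call a cell of generation $n$ *alive* if some point in it survives to time $n$, and *safe* if all its points do.

By (6), survival to time $n$ forces $|\sin x_k|\le2u+C/K$ for $k<n$. In particular $|\cos x_k|\ge c$. By (P1), the cells built from $\mathcal I'$ never discard a survivor. By Lemma 1, $|\Delta_n|\le C/K$ on every alive cell of generation $n\ge2$.

Fix $\ell$ with $2E_\ell+1\le\varepsilon\ell$, and let $J$ be such a cell. In equation (6) for $y_{n-1+k}$, the terms with $i\ge k$ involve only $y_1,\dots,y_{n-1}$. By (P3), their sum is within $C/K$ of $\phi_k$, for one admissible vector $\phi$ that is constant on $J$. Lemma 2 therefore gives a coupling in which
$$\max_{k\le\ell}|y_{n-1+k}-Y_k|\to0$$
in probability as $K\to\infty$, uniformly in $J$ and $n$.

Consider the descendants of $J$ of generation $n+\ell$. By (P3), the alive ones lie in
$$\{\max_{k\le\ell}|y_{n-1+k}|\le u+C/K\}.$$
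If $J$ is safe, the safe ones cover $\{\max_{k\le\ell}|y_{n-1+k}|\le u-C/K\}$, apart from a discarded fraction $O(\ell K^{-1/2})$ of $J$.

The function $Q_\ell(v,\phi)$ is continuous at $v=u$, uniformly in admissible $\phi$. By (7), there is a $K_0$, independent of $J$ and $n$, such that for $K\ge K_0$:

- the alive descendants fill at most a fraction $e^{-(\xi-\varepsilon)\ell}$ of $J$;
- if $J$ is safe, the safe descendants fill at least a fraction $e^{-(\xi+\varepsilon)\ell}$ of $J$.

Iterating the first bound from $\mathcal I'\supset\mathcal I$ gives the upper estimate of Theorem 1.

For the lower estimate, start from $\mathcal I$. Since $y_1=\sin p_0$, all cells of generation 2 contained in $(0,u/2)$ are safe, and they fill a fraction of $\mathcal I$ that is bounded below. Now iterate the second bound. In both cases, monotonicity of $P_S$ covers the intermediate times. ∎

### 3.2 Reduction for wide strips

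Apply Lemma 2 with $J_0=\mathcal I$, and set
$$s_j=\sin\theta_{j+1},\qquad S_n=\sum_{k=1}^na_ks_{n+1-k},\qquad\eta=(\log K)^{-(1+\gamma)/2}.$$
Fix $t>0$ and let $N=\lfloor tn_*\rfloor$. Since $NK^{-1/2}/\eta\to0$, Markov's inequality shows that, with probability $1-o(1)$,
$$|y_{n+1}-\rho-S_n|\le a_{n+1}+\eta\qquad(0\le n\le N).\tag{8}$$
The term $a_{n+1}$ accounts for the kick $\sin x_1$. With $M_N=\max_{n\le N}|S_n|$, it follows that
$$\mathbb P(M_N\le u-2)-o(1)\le P_S(N+2)\le\mathbb P(M_N\le u+2)+o(1).\tag{9}$$

In parts (a) and (c) it is enough to prove convergence for each fixed $t$. Uniformity then follows because $P_S$ is monotone and the limit is continuous and decreases from 1 to 0.

We also use an elementary inequality. If $U,V$ are independent random vectors and one of them is symmetric, then for any norm
$$\mathbb P(\|U\|>v)\le2\,\mathbb P(\|U+V\|>v).\tag{10}$$
Indeed, $2U=(U+V)+(U-V)$, and the two summands have equally distributed norms.

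### 3.3 Orders above 3/2

We use the classical invariance principle for fractional sums, whose proof is short here.

The weights $a_k/n_*^H$ tend uniformly to zero, and the covariances of $S_n/n_*^H$ are Riemann sums. By Lindeberg's theorem, the finite-dimensional laws of $S_{\lfloor tn_*\rfloor}/u=\sqrt2\,S_{\lfloor tn_*\rfloor}/n_*^H$ converge to those of $R(t)$. Moreover,
$$\operatorname{Var}(S_{n+d}-S_n)\le\sum_{k\le d}a_k^2+\sum_{k\ge1}(a_k-a_{k+d})^2\le Cd^{2H}.$$
Hoeffding's inequality bounds the $r$th absolute moment of this increment by $C_rd^{rH}$. Kolmogorov's criterion then gives tightness of the interpolated paths on bounded intervals.

Put $R^*=\sup_{[0,1]}|R|$. Self-similarity gives $\Phi_H(t)=\mathbb P(R^*\le t^{-H})$. We use three known facts.

- The limit $\lim_{\epsilon\to0}\epsilon^{1/H}\log\mathbb P(R^*\le\epsilon)=-\lambda_H$ exists and is finite and negative [8].
- The law of a Gaussian norm has no atom above the lower endpoint of its support [9]. Here that endpoint is 0.
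- As $v\to\infty$, $\log\mathbb P(R^*>v)\sim-v^2/(2\sigma^2)$, where $\sigma^2=\max_{[0,1]}\operatorname{Var}R=1/(2H)$ [9].

The second fact and (9) give the convergence in (a). The other two give (5). ∎

### 3.4 The critical order

Here $a_k=k^{-1/2}$, and we set $a_k=0$ for $k\le0$. Put $\mu_N=\log N-\frac34\log\log N$. We will show that $M_N-\mu_N$ is tight as $N\to\infty$.

For $b>2$ and $w\in\mathbb R^{2N}$, define
$$F_b(w)=\log\sum_{N<n\le2N}\exp\Big(b\sum_ja_{n+1-j}w_j\Big).$$

**Gaussian kicks.** Let $\omega_j$ be independent centred Gaussians of variance $1/2$, and let $G_n=\sum_ja_{n+1-j}\omega_j$. For $N<n\le n+d\le2N$,
$$\operatorname{Cov}(G_n,G_{n+d})=\frac12\sum_{k\le n}\frac1{\sqrt{k(k+d)}}=\frac12\log\frac N{d+1}+O(1).$$

Let $\Psi_N$ be the centred Gaussian field on $[0,1]$ with covariance $\frac12\int_1^N(1-v|x-x'|)_+\,dv/v$. The freezing theorem of Madaule, Rhodes and Vargas [10, Theorems 2.1 and 2.2], in dimension one, states that for $b>2$
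$$Z_N'=Ne^{-b\mu_N}\int_0^1e^{b\Psi_N(x)}\,dx$$
converges in law to a random variable with values in $(0,\infty)$.

The covariances of $\Psi_N(x)$ and $G_{N+\lceil Nx\rceil}$ differ by $O(1)$. Adding an independent Gaussian constant of fixed variance to either field therefore makes its covariance dominate the other's.

Kahane's inequality [11] states that, for centred Gaussian fields $U$ and bounded convex $\psi$, the quantity $\mathbb E\,\psi(\int e^{U-\mathbb EU^2/2})$ increases when the covariance increases pointwise. Apply it to decaying exponentials, and put $Z_N=e^{F_b(\omega)-b\mu_N}$. There is then an independent lognormal variable $\Xi$, whose law does not depend on $N$, such that
$$\mathbb Ee^{-\lambda Z_N}\le\mathbb Ee^{-\lambda\Xi Z_N'},\qquad\mathbb Ee^{-\lambda Z_N'}\le\mathbb Ee^{-\lambda\Xi Z_N}\qquad(\lambda>0).$$
Take $\lambda$ large in the first inequality and small in the second. This shows that $F_b(\omega)-b\mu_N$ is tight.

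**Return to the kicks $s_j$.** We use a free-energy comparison in the spirit of [12]. Let $\chi$ be bounded, with its first three derivatives bounded by $\epsilon$, and put $\Theta=\chi\circ F_b$. We claim that
$$|\mathbb E\Theta(s)-\mathbb E\Theta(\omega)|\le C_b\,\epsilon,\tag{11}$$
uniformly in $N$.

Along $w=\sqrt\tau\,s+\sqrt{1-\tau}\,\omega$ we have
$$\frac d{d\tau}\mathbb E\Theta(w)=\frac12\sum_j\mathbb E\left[\Big(\frac{s_j}{\sqrt\tau}-\frac{\omega_j}{\sqrt{1-\tau}}\Big)\partial_j\Theta(w)\right].$$
Gaussian integration by parts gives $\mathbb E\,\omega_j\varphi(\omega_j)=\frac12\mathbb E\varphi'(\omega_j)$. Taylor's formula gives the same identity for $s_j$, with an error at most $\sup_{[-1,1]}|\varphi''|$. The second derivatives of $\Theta$ cancel, and so
$$\Big|\frac d{d\tau}\mathbb E\Theta(w)\Big|\le\sum_j\mathbb E\sup_{|s_j|\le1}|\partial_j^3\Theta(w)|.$$

Let $\langle\cdot\rangle$ denote the average over $n$ with weights proportional to the summands in $F_b(w)$. The derivatives $\partial_j^iF_b$ are the cumulants of $b\,a_{n+1-j}$ for this average. Hölder's inequality gives
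$$|\partial_j^3\Theta|\le Cb^3\epsilon\,\langle a_{n+1-j}^3\rangle.$$
Changing one $s_j$ changes the normalized weights by a factor at most $e^{4b}$. Finally, $\sum_j\langle a_{n+1-j}^3\rangle\le\zeta(3/2)$. This proves (11).

Take $\chi(x)=\chi_0((x-b\mu_N)/r)$ with $r\ge1$. Here $0\le\chi_0\le1$ is smooth, vanishes on $[-1,1]$ and equals 1 outside $[-2,2]$. Then
$$\mathbb P(|F_b(s)-b\mu_N|>2r)\le\mathbb P(|F_b(\omega)-b\mu_N|>r)+C_b/r.$$
Thus $F_b(s)-b\mu_N$ is tight.

**The maximum.** We have
$$F_6(s)-F_3(s)\le3\max_{N<n\le2N}S_n\le F_3(s).$$
By symmetry of the kicks, $\max_{N<n\le2N}|S_n|-\mu_N$ is therefore tight. This maximum bounds $M_{2N}$ from below.

The block $(S_{N+n})_{n\le N}$ is a copy of $(S_n)_{n\le N}$ plus an independent contribution from the past. So (10) gives the matching upper bound for $M_N$. Since $\mu_{2N}-\mu_N$ is bounded, $M_N-\mu_N$ is tight.

For $N=\lfloor tn_*\rfloor$ we have $\mu_N=u+\log t+o(1)$. With (9), this proves the first assertion of (b).

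It also provides $t_0$ such that, for $N_0=\lfloor t_0n_*\rfloor$, eventually $\mathbb P(M_{N_0}>u+2)\ge1/2$. Apply (10) conditionally on the past. Each successive block of length $N_0$ then stays in $[-u-2,u+2]$ with conditional probability at most $3/4$. This and (9) prove the second assertion. ∎

### 3.5 Orders below 3/2

Now $X=\sum_{k\ge1}a_ks_k$ converges almost surely, and escape is a rare event. Put $z=m^\gamma$.

Precise tails of such random Dirichlet series were obtained by Iksanov and Wachtel [13], using a change of measure and a local limit theorem. We apply their method to obtain the constant and the uniform bound that we need.

**Lemma 3.** *As $u\to\infty$,*
$$\mathbb P(X>u+w/z)\sim\frac1{2n_*}\ \text{ if }w\to0,\qquad\mathbb P(X>u+w/z)\le\frac{Ce^{-w}}{n_*}\ \text{ for all real }w.$$

*Proof.* Let $g=\log I_0$ and
$$\Lambda(z)=\log\mathbb Ee^{zX}=\sum_{k\ge1}g\big((k/m)^{-\gamma}\big).$$
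We have $g(v)=O(v^2)$ at zero and $g(v)=v-\frac12\log(2\pi v)+O(1/v)$ at infinity. Both expansions may be differentiated. Hence
$$g_1(t)=g(t^{-\gamma})-e^{-t}\Big(t^{-\gamma}+\frac\gamma2\log t-\frac12\log2\pi\Big)$$
vanishes at zero, and $g_1$ and $g_1'$ are integrable. Writing $\{\cdot\}$ for the fractional part, the Riemann–Lebesgue lemma gives
$$\sum_{k\ge1}g_1(k/m)-m\int_0^\infty g_1=\int_0^\infty\{mt\}\,g_1'(t)\,dt\to\frac12\int_0^\infty g_1'=0.$$

For the subtracted terms we use the classical expansion
$$\sum_{k\ge1}e^{-k/m}(k/m)^{-s}=\Gamma(1-s)\,m+\zeta(s)\,m^s+o(1)\qquad(s<1),$$
at $s=\gamma$ and $s=0$, together with its $s$-derivative at $0$. Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$, we obtain
$$\Lambda(z)=Am+\zeta(\gamma)z+\frac\gamma4\log m+\frac{1+\gamma}4\log2\pi+o(1).\tag{12}$$

Apply the same subtraction to $vg'(v)=v-\frac12+O(1/v)$, and take a Riemann sum for $v^2g''(v)$. This gives
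$$z\Lambda'(z)=\frac{Am}\gamma+\zeta(\gamma)z+O(1)=zu+O(1),\qquad\sigma^2:=z^2\Lambda''(z)\sim\frac{A\nu m}{\gamma^2}.$$
The two integrals needed here follow by differentiating $\int_0^\infty g(\lambda t^{-\gamma})\,dt=A\lambda^{1/\gamma}$ at $\lambda=1$.

Tilt the probability by $e^{zX-\Lambda(z)}$. The variable $W=z(X-u)$ then has mean $O(1)$ and variance $\sigma^2$. Its summands $v_ks_k$, with $v_k=za_k$, remain independent.

Their centred third absolute moments are at most $C\min(1,v_k^3)$. For $v_k\ge1$, this follows because $v_k(1-s_k)$ has density proportional to $e^{-x}[x(2v_k-x)]^{-1/2}$ on $(0,2v_k)$. These moments sum to $O(m)$. Hence $W/\sigma$ is asymptotically standard normal, and the characteristic function of $W$ has modulus at most $e^{-\sigma^2t^2/3}$ for $|t|\le c$.

At least $c'm$ indices satisfy $1\le v_k\le2$. For these indices and $|t|\ge c$, the factors $|I_0(v_k(1+it))|/I_0(v_k)$ are uniformly less than 1 and are $O(|t|^{-1/2})$. The range $|t|\ge c$ thus contributes an exponentially small amount to Fourier inversion. Consequently the tilted density of $W$ is
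$$\varrho(x)=\frac{e^{-x^2/2\sigma^2}+o(1)}{\sigma\sqrt{2\pi}},$$
uniformly in $x$. Finally,
$$\mathbb P(X>u+w/z)=e^{\Lambda(z)-zu}\int_w^\infty e^{-x}\varrho(x)\,dx,$$
and (4) and (12) give $e^{\Lambda(z)-zu}/(\sigma\sqrt{2\pi})\sim1/(2n_*)$. ∎

**Truncating the memory.** Let $L=\lceil m^{4/(2\gamma-1)}\rceil$. For $n\ge L$, put
$$X_n=\sum_{k\le L}a_ks_{n+1-k}.$$
Since $\sum_{k>L}a_k^2\le Cm^{-4}$, Hoeffding's inequality shows that the omitted sum exceeds $1/m$ in modulus with probability at most $2e^{-cm^2}$. Also $z/m\to0$ and $n_*=e^{O(m)}$. Lemma 3 therefore holds for $X_n$, with an additional term $2e^{-cm^2}$ in its upper bound.

Early escape is negligible. By (10) and Lemma 3,
$$\mathbb P(M_L>u-2)\le CLe^{2z}/n_*\to0.$$
The hypothesis on $n_*$ gives $m\le C\log K$, and so $\eta z\to0$. By (8), with probability $1-o(1)$,
$$\max_{L\le n\le N}|y_{n+1}-\rho-X_n|\le a_L+\eta+1/m=o(1/z).$$

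It remains to prove the following. For every $v=u+o(1/z)$, the probability that none of the events $\mathcal E_n=\{|X_n|>v\}$, $L\le n\le N$, occurs tends to $e^{-t}$. We already know that $\mathbb P(\mathcal E_n)\sim1/n_*$.

**Exceedances do not cluster.** Fix $r\ge1$ and put $\epsilon=z^{-1/2}$. Then $\mathbb P(s_1>1-\epsilon)$ has order $z^{-1/4}$.

For $k\le r$, replace $s_{n+1-k}$ by an independent copy. If the original is at most $1-\epsilon$ and the copy exceeds $1-\epsilon/2$, then $X_n$ increases by at least $a_r\epsilon/2$. Therefore
$$\mathbb P(X_n>v,\ s_{n+1-k}\le1-\epsilon)\le\frac{\mathbb P(X_n>v+a_r\epsilon/2)}{\mathbb P(s_1>1-\epsilon/2)}\le\frac{Cz^{1/4}e^{-a_r\sqrt z/2}}{n_*}.$$
Outside an event of this order, an exceedance thus requires its $r$ latest kicks to be all above $1-\epsilon$, or all below $-1+\epsilon$. For $d\ge r$, the $r$ latest kicks in $X_{n+d}$ are independent of $X_n$. It follows that
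$$\mathbb P(\mathcal E_n\cap\mathcal E_{n+d})\le C_r\,z^{-r/4}/n_*\qquad(d\ge r).\tag{13}$$

Each $\mathcal E_n$ is independent of the family of events at distance at least $L$ from it. In this situation the Chen–Stein bound [14, Theorem 1] reads
$$\Big|\mathbb P(\text{no }\mathcal E_n\text{ occurs})-e^{-\sum_n\mathbb P(\mathcal E_n)}\Big|\le\sum_{|n-n'|<L}\mathbb P(\mathcal E_n)\mathbb P(\mathcal E_{n'})+\sum_{0<|n-n'|<L}\mathbb P(\mathcal E_n\cap\mathcal E_{n'}).$$

Choose $r$ so large that $Lz^{-r/4}\to0$. Use (13) at distances at least $r$, and its case $r=1$ at shorter distances. The right side is then
$$O\big(L/n_*+rz^{-1/4}+Lz^{-r/4}\big)\to0.$$
Since $\sum_n\mathbb P(\mathcal E_n)\to t$, part (c) follows. ∎

## 4 Discussion

In every regime treated here, $K$ and $h$ enter the limiting law only through $h/K$.

For $\alpha>3/2$, the limiting curve has the plateau and exponential tail observed in [4]. Its decay rate is
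$$\xi=\lambda_H\left(\frac{K}{\sqrt2\,\Gamma(\alpha-1)\,h}\right)^{2/(2\alpha-3)},\qquad\text{so that}\qquad\beta_3=-\beta_1=\frac2{2\alpha-3}.$$
At $\alpha=1.7$ this exponent equals 5. The near equality of the fitted values $3.27(9)$ and $3.42(8)$ is consistent with dependence on $h/K$. They were measured at $h/K<9$ and $K\le50$, however, and are not the asymptotic exponents.

The scaling invariance in $\alpha$ proposed in [4] fails in the wide-strip limit. By (5), the plateau has a different shape for each $H$, so no rescaling of time maps one limiting curve onto another. In addition, the ratio of the rates at two different orders varies as a power of $h/K$. This excludes a law $\xi\propto\alpha^{\beta_2}$ with a fixed exponent.

For $\alpha\le3/2$, a range not simulated in [4], the escape time grows faster than every power of $h/K$. Below $3/2$ the plateau disappears on the scale $n_*$, and the curves collapse onto $e^{-t}$ under the rescaling (4). For narrow strips, (3) gives a further law that is not a power: $\xi_\alpha(u)=\log(\pi/2u)+O(u^2)$.

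Some questions remain open. Theorem 2 is a joint limit with an additive error, and it does not determine the behaviour as $n\to\infty$ at fixed $K$ when $u\ge1/2$. In that range survivors can approach $\cos x=0$, and trapping by attractors is not excluded. At $\alpha=3/2$ we have found the order of the escape time, but not the limiting curve.

## References

[1] V. E. Tarasov, Differential equations with fractional derivative and universal map with memory, J. Phys. A 42 (2009) 465102.

[2] M. Edelman, Fractional standard map: Riemann–Liouville vs. Caputo, Commun. Nonlinear Sci. Numer. Simul. 16 (2011) 4573–4580.

[3] J. A. Méndez-Bermúdez, K. Peralta-Martinez, J. M. Sigarreta, E. D. Leonel, Leaking from the phase space of the Riemann–Liouville fractional standard map, arXiv:2302.13008.

[4] D. Borin, Caputo fractional standard map: scaling invariance analyses, Chaos Solitons Fractals 181 (2024) 114597.

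[5] J. A. Méndez-Bermúdez, R. Aguilar-Sánchez, Tunable subdiffusion in the Caputo fractional standard map, arXiv:2403.10752.

[6] A. Blumenthal, J. De Simoi, K. Zhang, Diffusion limit for a slow-fast standard map, arXiv:1806.06398.

[7] T. Kaluza, Über die Koeffizienten reziproker Potenzreihen, Math. Z. 28 (1928) 161–170.

[8] W. V. Li, W. Linde, Existence of small ball constants for fractional Brownian motions, C. R. Acad. Sci. Paris Sér. I 326 (1998) 1329–1334.

[9] M. A. Lifshits, Gaussian Random Functions, Kluwer, 1995.

[10] T. Madaule, R. Rhodes, V. Vargas, Glassy phase and freezing of log-correlated Gaussian potentials, Ann. Appl. Probab. 26 (2016) 643–690. Theorem numbers refer to arXiv:1310.5574.

[11] J.-P. Kahane, Sur le chaos multiplicatif, Ann. Sci. Math. Québec 9 (1985) 105–150.

[12] S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.

[13] A. Iksanov, V. Wachtel, Precise tail behavior of some Dirichlet series, arXiv:2310.10097.

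[14] R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen–Stein method, Ann. Probab. 17 (1989) 9–25.
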